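\documentclass[reqno]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\N}{N}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\es}{\varnothing}
\newcommand{\ha}{\widehat{a}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\hz}{\widehat{z}}
\newcommand{\bD}{\mathrel{\boldsymbol{D}}}
\newcommand{\M}[1]{\ensuremath{(\mathrm{M}_{#1})}}
\newcommand{\R}[1]{\ensuremath{(\mathrm{R}_{#1})}}
\newcommand{\E}[1]{\ensuremath{(\mathrm{E}_{#1})}}
\newcommand{\W}[1]{\ensuremath{(\mathrm{W}_{#1})}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

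\title{Thin varieties of lattices and geometric descriptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A lattice that is modular, or $n$-distributive, is known to embed within its variety into an algebraic and strongly spatial lattice. We determine the exact range of this phenomenon for embeddings that preserve identities \emph{with constants}: all members of a variety have such an embedding if{f} the variety is \emph{thin}, a condition made of one identity and one bound on the join of a join-irreducible element with an arbitrary element. Modular lattices, $n$-distributive lattices, and affine geometries generate thin varieties. A variety of join-semidistributive lattices is thin if{f} it is $n$-distributive for some~$n$.

We also solve three problems of Santocanale and Wehrung on embeddings that preserve only ordinary identities. In particular, some lattice generates a locally finite variety of semidistributive lattices and embeds into no algebraic spatial member of that variety.
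\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A \emph{point} of a lattice is a completely join-irreducible element, and the lattice is \emph{spatial} if its points are join-dense. It is \emph{strongly spatial} if, moreover, each finite join-cover of a point can be refined to a minimal one made of points. An embedding of a lattice~$L$ into an algebraic spatial lattice~$M$ provides a \emph{geometric description} of~$L$. Such a description is most useful when the embedding is \emph{within the variety} of~$L$, which means that~$M$ satisfies all identities of~$L$.

Herrmann, Pickering, and Roddy~\cite{HPR} found such embeddings for all modular lattices. Santocanale and Wehrung~\cite[Theorem~5.3 and Corollary~7.5]{SW} found them for all $n$-distributive lattices, and showed that in both cases~$M$ can be taken strongly spatial. The two cases are treated there by different arguments. They also gave a join-semidistributive lattice with no such embedding~\cite[Theorem~9.5]{SW}. We know of no later extension of the positive results. (The term ``strongly spatial'' has another meaning in Adaricheva and Nation~\cite{AN}.)

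The embedding that Santocanale and Wehrung build for an $n$-distributive lattice~$L$ has a further property: it preserves the identities in which elements of~$L$ occur as constants. We call such embeddings \emph{conservative}. Our main result (Theorem~\ref{T:Main}) says exactly when they exist: \emph{all members of a lattice variety~$\cV$ embed conservatively into algebraic strongly spatial lattices if{f} they all embed conservatively into algebraic spatial lattices, if{f}~$\cV$ is thin}. Thinness is introduced in Definition~\ref{D:Thin}. It follows from two explicit identities, which hold in modular lattices, in $n$-distributive lattices, and in affine geometries. So both earlier embedding theorems get a common proof, which also covers varieties that neither of them reaches. Furthermore, \emph{a variety of join-semidistributive lattices is thin if{f} it is $n$-distributive for some~$n$} (Corollary~\ref{C:SD}).

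The positive half of Theorem~\ref{T:Main} gives in particular embeddings within the variety. The converse half uses the constants, and we do not know whether it holds in general without them for strongly spatial lattices. We prove that it does for varieties satisfying one of Nation's identities~$\beta'_m$ (Theorem~\ref{T:beta}). This leads to negative answers to Problems~1 and~2 of~\cite{SW}: \emph{there is an algebraic spatial lattice, satisfying some~$\beta'_m$, that does not embed within its variety into any strongly spatial lattice} (Theorem~\ref{T:Pb12}). Finally, we strengthen the counterexample of~\cite{SW} from join-semidistributivity to semidistributivity (Theorem~\ref{T:Pb3}). This answers all parts of their Problem~3.

Several ideas are borrowed. The passage from seeds to algebraic lattices is taken from~\cite{SW}, and Lemma~\ref{L:Obs} abstracts the last step in the proof of their counterexample. The choice of a cover of maximal size in Lemma~\ref{L:Seed} goes back to Nation~\cite[Theorem~3.2]{Nation}. Extracting a finite lattice from an infinite iteration by means of ideals, as in Lemma~\ref{L:Ck}, is a method of J\'onsson and Rival~\cite{JR}.

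\section{Basic concepts}\label{S:Basic}

We identify a natural number~$k$ with $\{0,\dots,k-1\}$, and~$\two^k$ with the Boolean algebra of its subsets. For a finite family $(a_i\mid i\in I)$ in a lattice we write
\[
a_J:=\bigvee_{j\in J}a_j\quad(J\subseteq I)\,,\qquad \ha_i:=a_{I\setminus\{i\}}\,,
\]
and similarly with other letters. The family is \emph{irredundant} if $\ha_i<a_I$ for all~$i$. For $n\geq1$, a lattice is \emph{$n$-distributive} if it satisfies $x\wedge\bigvee_{i=0}^na_i=\bigvee_{i=0}^n(x\wedge\ha_i)$.

The set of join-irreducible elements of~$L$ is $\J(L)$; it does not contain the zero. The largest element strictly below a point~$p$ is~$p_*$. A \emph{join-cover} of~$p$ is a finite set~$X$ with $p\leq\bigvee X$. A set~$Y$ \emph{refines}~$X$ if each element of~$Y$ lies below some element of~$X$. A join-cover of~$p$ is \emph{minimal} if it is contained in every join-cover of~$p$ that refines it. Following~\cite{SW}, a join-dense subset $\Sigma\subseteq\J(L)$ is a \emph{quasi-seed} if every join-cover of an element of~$\Sigma$ can be refined to one contained in~$\Sigma$. It is a \emph{seed} if the refinement can be taken minimal. Thus~$L$ is strongly spatial if{f} its points form a seed.

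The lattices of ideals and of filters of~$L$ are $\Id L$ and $\Fil L$; the latter is ordered by reverse inclusion and is dually algebraic. Dually algebraic lattices are lower continuous and spatial. Points of algebraic lattices are compact, so the points of an algebraic spatial lattice form a quasi-seed. See~\cite[Sections~2 and~4]{SW} for these facts.

\begin{definition}
A \emph{polynomial identity} of~$L$ is an equation $s(\vec x,\vec c)=t(\vec x,\vec c)$, with lattice terms~$s,t$ and fixed elements~$\vec c$ of~$L$, that holds for all~$\vec x$ in~$L$. An embedding $L\hookrightarrow M$ is \emph{conservative} if every such equation holds for all~$\vec x$ in~$M$. A variety is \emph{describable} if each of its members embeds conservatively into an algebraic spatial lattice.
\end{definition}

A conservative embedding is within the variety. The canonical embeddings of~$L$ into~$\Id L$ and~$\Fil L$ are conservative. Indeed, by induction on terms, the value of a polynomial at a list of ideals is the ideal generated by its values at elements of those ideals, and dually.

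\begin{lemma}[{\cite[Lemmas~4.2 and~4.3]{SW}}]\label{L:SW}
Let~$\Sigma$ be a quasi-seed in a lattice~$K$ with zero, and let~$S$ be the set of all finite joins of elements of~$\Sigma$, including~$0$. Then $I\mapsto I\cap S$ is a surjective lattice homomorphism $\Id K\to\Id S$, whose restriction to~$K$ is a zero-preserving embedding. The lattice $\Id S$ is algebraic and spatial, and it is strongly spatial if~$\Sigma$ is a seed.
\end{lemma}

\begin{lemma}[folklore]\label{L:Sand}
Let~$K$ be a finite lattice, let $\alpha\colon K\to L$ be a join-homomorphism, and let $\beta\colon K\to L$ be a meet-homomorphism with $\alpha\leq\beta$. Suppose that $\alpha(u)\nleq\beta(v)$ whenever~$u$ is join-irreducible, $v$ is meet-irreducible, and $u\nleq v$. Then the intervals $[\alpha(u),\beta(u)]$ are pairwise disjoint, their union is a sublattice of~$L$, and sending $[\alpha(u),\beta(u)]$ to~$u$ defines a homomorphism from this sublattice onto~$K$.
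\end{lemma}

\begin{proof}
The hypothesis shows that $\alpha(u)\leq\beta(v)$ implies $u\leq v$, for all $u,v\in K$. This gives disjointness. If~$x$ and~$y$ lie in the intervals of~$u$ and~$v$, then $\alpha(u\vee v)\leq x\vee y\leq\beta(u)\vee\beta(v)\leq\beta(u\vee v)$, and dually for meets.
\end{proof}

\section{Thin varieties}\label{S:Thin}

Let $n\geq1$. In the following identities, $i$ ranges over $\{0,\dots,n\}$, $a$ stands for $a_0\vee\dots\vee a_n$, and~$u_i$ stands for $(a_i\vee y)\wedge(x\vee y)$:
\begin{align}
x\wedge(y\vee a)&=\bigvee_i\Bigl(x\wedge\bigl(y\vee(a\wedge(x\vee y\vee\ha_i))\bigr)\Bigr)\,,\tag*{\M{n}}\\
x\wedge\bigvee_iu_i&=\bigvee_i(x\wedge\hu_i)\,,\tag*{\E{n}}\\
(x\vee a)\wedge(y\vee a)&=a\vee\bigvee_i\bigl((x\vee a)\wedge(y\vee\ha_i)\bigr)\,.\tag*{\W{n}}
\end{align}
In each case the inequality~$\geq$ is trivial. We also need the following condition:
\begin{itemize}
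\item[\R{n}] if~$p$ is join-irreducible, $a_0,\dots,a_n\geq c$, and $p\vee c=a_0\vee\dots\vee a_n$, then $p\vee c=\ha_i$ for some~$i$.
\end{itemize}
Merging two of the~$a_i$ shows that \M{n}, \W{n}, and~\R{n} each get weaker as~$n$ grows.

\begin{definition}\label{D:Thin}
A lattice variety is \emph{thin} if there is~$n$ such that all its members satisfy \M{n} and~\R{n}.
\end{definition}

\begin{proposition}\label{P:Ex}
The identity \E{n} implies \R{n}, so \M{n} and~\E{n} define a thin variety. Both identities hold
\begin{enumerate}
\item in $n$-distributive lattices;
\item in modular lattices, with $n=1$;
\item in the lattice of all affine subspaces, $\es$ included, of any vector space, with $n=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the situation of~\R{n}, put $x:=p$ and $y:=c$. Then $u_i=a_i$, and \E{n} gives $p=\bigvee_i(p\wedge\ha_i)$. Hence $p\leq\ha_i$ for some~$i$, as required.

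(1). The identity \E{n} is an instance of $n$-distributivity. For~\M{n}, apply $n$-distributivity to the elements $y\vee a_i$ and note that $\ha_i\leq a\wedge(x\vee y\vee\ha_i)$.

(2). The modular law gives $x\wedge(y\vee a)\leq y\vee(a\wedge(x\vee y))$, whence~\M{1}. It also gives $u_i=y\vee(x\wedge u_i)$, because $y\leq u_i\leq x\vee y$. Therefore
\begin{equation}\label{Eq:Mod}
x\wedge\bigvee_iu_i=\bigvee_i(x\wedge u_i)\,,
\end{equation}
which yields \E{1}.

(3). The filter above any nonempty subspace is modular. If $a\neq\es$, choose~$i$ with $\ha_i\neq\es$. The modular law above~$\ha_i$ gives
$(x\vee y\vee\ha_i)\wedge(y\vee a)=y\vee(a\wedge(x\vee y\vee\ha_i))$, whence~\M{2}.

For~\E{2}, we may suppose its left side nonempty. Projective closure $z\mapsto\overline{z}$ is an order-embedding and preserves joins. It preserves $z\wedge z'$ unless $\overline{z}\wedge\overline{z'}$ lies at infinity. By~\eqref{Eq:Mod} in the projective geometry, the closure of the left side is $\bigvee_l(\overline{x}\wedge\overline{u_l})$, so some $\overline{x}\wedge\overline{u_j}$ does not lie at infinity. For both indices $i\neq j$, the closure of $x\wedge\hu_i$ thus contains $\overline{x}\wedge\overline{u_l}$ for every $l\neq i$. These two closures together contain all three terms.
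\end{proof}

An infinite-dimensional affine geometry is neither modular nor $n$-distributive for any~$n$. It is subdirectly irreducible, being atomistic with all atoms perspective. By J\'onsson's Lemma~\cite{Jon}, the thin variety that it generates is not even contained in the join of the varieties of modular and of $n$-distributive lattices.

\section{Seeds in thin varieties}\label{S:Suff}

\begin{lemma}\label{L:Bound}
Let~$p$ be a join-irreducible element in a lattice satisfying \M{n} and~\R{n}. Suppose that $p\leq a\vee b$, while $p\nleq a'\vee b$ for all $a'<a$. Then every irredundant family with join~$a$ has fewer than $(n+1)^2$ members.
\end{lemma}

\begin{proof}
Let $(a_i\mid i\in I)$ be a counterexample. Split~$I$ into sets $G_0,\dots,G_n$ with at least $n+1$ elements each. Apply~\M{n} to $p$, $b$, and the~$a_{G_j}$. As~$p$ is join-irreducible, there is~$j$ such that $p\leq b\vee(a\wedge(p\vee c))$, where $c:=b\vee a_{I\setminus G_j}$. By the minimality of~$a$, we get $a\leq p\vee c$. Hence
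\[
p\vee c=\bigvee_{i\in G_j}(c\vee a_i)\,.
\]
By~\R{n}, one of these joinands can be omitted. So $p\leq b\vee\ha_i$ for some~$i$, although $\ha_i<a$. This is a contradiction.
\end{proof}

\begin{lemma}\label{L:Seed}
If a dually algebraic lattice~$K$ satisfies \M{n} and~\R{n}, then $\J(K)$ is a seed in~$K$.
\end{lemma}

\begin{proof}
The set $\J(K)$ is join-dense, because~$K$ is spatial. Let $p\in\J(K)$. Call a finite family that covers~$p$ \emph{tight} if no member can be replaced by a smaller element without destroying the cover. By lower continuity and Zorn's Lemma, any covering family can be lowered, member by member, to a tight one. So it suffices to refine a tight cover $(x_1,\dots,x_k)$ with nonzero members.

Consider the finite families $Y=(y_{j,l})$, with $y_{j,l}\leq x_j$, that cover~$p$ and from which no member can be omitted. The given cover is one of them. For any such~$Y$, tightness gives $x_j=\bigvee_ly_{j,l}$, and this join is irredundant. By Lemma~\ref{L:Bound}, $Y$ has fewer than $k(n+1)^2$ members. Choose~$Y$ with as many members as possible. Lowering the members keeps each of them indispensable, so we may take~$Y$ tight.

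If a member~$y$ of~$Y$ were the join of two smaller elements, then replacing~$y$ by these two would give a larger family of the same kind. Hence $Y\subseteq\J(K)$. Finally, suppose that a join-cover~$Z$ of~$p$ refines~$Y$ and misses some $y\in Y$. The join of the elements of~$Z$ below~$y$ is smaller than~$y$, and it can replace~$y$ in the cover~$Y$. This contradicts tightness, so~$Y$ is minimal.
\end{proof}

\begin{theorem}\label{T:Emb}
Every member~$L$ of a thin variety embeds conservatively into an algebraic and strongly spatial lattice, with preservation of its least and largest elements when they exist. This applies to every lattice satisfying \M{n} and~\E{n} for some~$n$.
\end{theorem}

\begin{proof}
The lattice $K:=\Fil L$ belongs to the variety, so $\Sigma:=\J(K)$ is a seed by Lemma~\ref{L:Seed}. Apply Lemma~\ref{L:SW}. The polynomial identities of~$L$ hold in~$K$, hence in $\Id K$, hence in its homomorphic image $\Id S$. The embeddings $L\hookrightarrow K\hookrightarrow\Id S$ preserve any existing bounds. The last statement follows from Proposition~\ref{P:Ex}.
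\end{proof}

\section{Obstructions to describability}\label{S:Obs}

\begin{definition}
Let~$B$ be a Boolean algebra and let $n\geq1$. An \emph{$n$-obstruction over~$B$} in a lattice~$L$ consists of elements $p,q,b\in L$ and an isotone map $I\mapsto c_I$ from~$B$ to~$L$ such that
\begin{itemize}
\item[(O1)] $p\nleq q$ and $p\leq c_1\vee b$;
\item[(O2)] $p\wedge(c_I\vee b)\leq q$ for all $I\neq1$;
\item[(O3)] for each finite partition~$P$ of the unit of~$B$ and each $y\in L$, we have $y\wedge c_1=\bigvee_J(y\wedge c_J)$, where~$J$ ranges over the joins of at most~$n$ members of~$P$.
\end{itemize}
\end{definition}

When~$B$ is finite, it is enough to check~(O3) for the partition into atoms.

\begin{lemma}\label{L:Obs}
Let~$L$ have an $n$-obstruction over an infinite Boolean algebra. Then no algebraic spatial extension~$M$ of~$L$ satisfies \textup{(O3)} for all $y\in M$.
\end{lemma}

\begin{proof}
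Suppose that~$M$ does. Pick a point $r\leq p$ of~$M$ with $r\nleq q$. There are points $y_1,\dots,y_m\leq c_1$ such that $r\leq y_1\vee\dots\vee y_m\vee b$. Take a partition~$P$ with $mn+1$ nonzero members. By~(O3) and join-irreducibility, each~$y_j$ lies below~$c_{J_j}$ for some join~$J_j$ of at most~$n$ members of~$P$. Then $I:=J_1\vee\dots\vee J_m$ is not~$1$, and $r\leq p\wedge(c_I\vee b)\leq q$, a contradiction.
\end{proof}

\begin{corollary}\label{C:Obs}
Let~$n$ be fixed. If members of~$\cV$ have $n$-obstructions over~$\two^k$ for arbitrarily large~$k$, then~$\cV$ is not describable.
\end{corollary}

\begin{proof}
Fix an infinite Boolean algebra~$B$. Being an $n$-obstruction over~$B$ is expressed by first-order sentences with constants $p,q,b,c_I$. Finitely many of them involve only a finite subalgebra of~$B$, which embeds into~$\two^k$ for large~$k$. By the Compactness Theorem, some $L\in\cV$ has an $n$-obstruction over~$B$. As~(O3) consists of polynomial identities, Lemma~\ref{L:Obs} applies.
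\end{proof}

Two families of lattices will serve as tests. For a nontrivial Boolean algebra~$B$, let $\N(B)$ be $B\times\two$ with one new element~$p$ inserted between $(1,0)$ and $(1,1)$. Put $N_k:=\N(\two^k)$. For $k\geq2$, let~$C_k$ be~$\two^k$ with a new least element~$0$ and a new element~$p$, comparable only with~$0$ and with the top.

The lattice $\N(B)$ has a $1$-obstruction over~$B$, given by $p$, $q:=(1,0)$, $b:=(0,1)$, and $c_I:=(I,0)$. The lattice~$C_{k+1}$ has a $1$-obstruction over~$\two^k$, given by $p$, $q:=0$, $b:=\{k\}$, and $c_I:=I$. Hence
\begin{equation}\label{Eq:Omit}
\text{a describable variety contains only finitely many of the $N_k$ and the $C_k$.}
\end{equation}

\begin{lemma}\label{L:Nk}
If~$L$ fails~\W{n}, then~$N_{n+1}$ belongs to the variety generated by~$L$.
\end{lemma}

\begin{proof}
Let $x,y,a_0,\dots,a_n$ witness the failure. Let~$u$ and~$v$ be the left and right sides of~\W{n}, so $a\leq v<u\leq y\vee a$. Put $a_\es:=y\wedge a_0\wedge\dots\wedge a_n$, $\alpha(p):=\beta(p):=u$, and
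\begin{align*}
\alpha(I,0)&:=a_I\,,&\beta(I,1)&:=(y\vee a)\wedge\bigwedge_{i\notin I}(y\vee\ha_i)\,,\\
\alpha(I,1)&:=a_I\vee y\,,&\beta(I,0)&:=v\wedge\beta(I,1)\,.
\end{align*}
Then~$\alpha$ preserves joins and $\alpha\leq\beta$. Since $u\wedge(y\vee\ha_i)\leq v$ for each~$i$, the map~$\beta$ preserves meets.

The join-irreducible elements of~$N_{n+1}$ are~$p$ and the atoms. Its meet-irreducible elements are the coatoms and the lower cover of~$p$. So the remaining hypothesis of Lemma~\ref{L:Sand} follows from $u\nleq v$, $a_i\nleq y\vee\ha_i$, and $y\nleq u$. If $a_i\leq y\vee\ha_i$, then the $i$-th term of~$v$ equals~$u$. If $y\leq u$, then $y\vee\ha_i\leq v$ for all~$i$, so $u\leq v$. Both are impossible.
\end{proof}

\begin{lemma}\label{L:IterW}
In a lattice satisfying~\W{n}, let $(a_i\mid i\in I)$ be a nonempty finite family and let $x\geq a_I$. Then
\[
x\wedge(y\vee a_I)=a_I\vee\bigvee\bigl(x\wedge(y\vee a_J)\bigm| J\subseteq I,\ 1\leq|J|\leq n\bigr)\,.
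\]
\end{lemma}

\begin{proof}
This is trivial if $|I|\leq n$. Otherwise split~$I$ into $n+1$ nonempty sets~$G_j$, apply~\W{n} to the~$a_{G_j}$, and use induction for each $x\wedge(y\vee a_{I\setminus G_j})$.
\end{proof}

\begin{proposition}\label{P:WM}
Every describable variety~$\cV$ satisfies \W{n} and~\M{n} for some~$n$.
\end{proposition}

\begin{proof}
By~\eqref{Eq:Omit} and Lemma~\ref{L:Nk}, $\cV$ satisfies some~\W{n}. By Corollary~\ref{C:Obs}, it suffices to turn any failure of~\M{k} in~$\cV$ into an $n$-obstruction over~$\two^{k+1}$.

Let $x,y,a_0,\dots,a_k$ witness the failure, and let~$p$ and~$q$ be the left and right sides of~\M{k}. Put $z:=x\vee y$. Then $a_i\nleq z\vee\ha_i$, for otherwise the $i$-th term of~$q$ would be~$p$. Put $a_\es:=x\wedge y\wedge a_0\wedge\dots\wedge a_k$. Lemma~\ref{L:Sand} applies to
\[
\alpha(I):=a_I\,,\qquad\beta(I):=(z\vee a)\wedge\bigwedge_{i\notin I}(z\vee\ha_i)\,.
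\]
It gives a sublattice~$L$ and a homomorphism $\pi\colon L\to\two^{k+1}$. This sublattice contains $x$, $y$, and the~$a_i$, hence also~$p$ and~$q$.

Put $b:=y$ and $c_I:=a\wedge\beta(I)$. Then (O1) holds, and~(O2) holds because $c_I\leq a\wedge(z\vee\ha_i)$ for $i\notin I$. For~(O3), let $w\leq a$ in~$L$ and put $I:=\pi(w)$. If $I=\es$, then $w\leq c_\es$. Otherwise, let~$I'$ be the complement of~$I$. As $a_I\leq w\leq a_{I'}\vee a_I$, Lemma~\ref{L:IterW} gives
\[
w=a_I\vee\bigvee\bigl(w\wedge(a_{I'}\vee a_J)\bigm| J\subseteq I,\ 1\leq|J|\leq n\bigr)\,.
\]
The term of index~$J$ is sent to~$J$ by~$\pi$, so it lies below $w\wedge c_J$. Also $a_i\leq w\wedge c_{\{i\}}$ for $i\in I$. This proves~(O3).
\end{proof}

\section{Describable varieties are thin}\label{S:Nec}

It remains to obtain~\R{n}. We show that if all these conditions fail in a describable variety, then it contains every~$C_k$. The first step moves the failure to a lattice where the joinands are join-irreducible.

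\begin{lemma}\label{L:Points}
Suppose that~\R{k} fails in a member of a describable variety~$\cV$. Then some $M\in\cV$ contains an element~$c$ and join-irreducible elements~$x$ and~$y_\nu$, for~$\nu$ in a finite set~$\Omega$ with $|\Omega|>k$, such that
\begin{equation}\label{Eq:Data}
x\vee c=c\vee y_\Omega\,,\qquad x\nleq c\vee y_{\Omega\setminus\{\nu\}}\quad\text{for all }\nu\in\Omega\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $p,c,a_0,\dots,a_k$ witness the failure in $L\in\cV$. Passing to $\Id L$, we may assume that~$p$ is a point. Note that $p\wedge\ha_i\leq p_*$ for all~$i$. The polynomial identity
\[
t\wedge p=(t\wedge p_*)\vee\Bigl(t\wedge p\wedge\bigvee_i\bigl(a_i\wedge((t\wedge p)\vee c)\bigr)\Bigr)
\]
holds in~$L$, as one sees by separating the cases $t\geq p$ and $t\wedge p\leq p_*$.

Embed~$L$ conservatively into an algebraic spatial lattice~$M$, and pick a point $x\leq p$ of~$M$ with $x\nleq p_*$. Taking $t:=x$, we get $x\leq\bigvee_i(a_i\wedge(x\vee c))$. So there are finitely many points~$y_\nu$, each below some $a_i\wedge(x\vee c)$, such that $x\leq c\vee y_\Omega$. Taking~$\Omega$ minimal gives~\eqref{Eq:Data}. Since $x\nleq\ha_i$ and $c\leq\ha_i$ for all~$i$, every index~$i$ is needed. Thus $|\Omega|>k$.
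\end{proof}

For the next lemma, fix a lattice satisfying \W{n} and~\M{n}, with an element~$c$ and join-irreducible elements $x,y_\nu$ satisfying~\eqref{Eq:Data}. Put
\[
m(K):=c\vee y_{\Omega\setminus K}\qquad(K\subseteq\Omega)\,,
\]
so that~$m(K)$ grows when~$K$ shrinks. For $z\leq x$, $\Phi\subseteq\Omega$, and $s\geq1$, call $(z,\Phi,s)$ \emph{good} if $x\nleq z\vee m(K)$ for every $s$-element subset~$K$ of~$\Phi$.

\begin{lemma}\label{L:Key}
Let $(z,\Phi,s)$ be good, let $I_0,\dots,I_n$ be pairwise disjoint subsets of~$\Phi$, and put $z_t:=x\wedge(z\vee m(\Phi\setminus I_t))$. Then $(z_t,I_t,s(n+1)^{n+1})$ is good for some~$t$.
\end{lemma}

\begin{proof}
Suppose otherwise. Then there are sets $K_t\subseteq I_t$ with $s(n+1)^{n+1}$ elements each such that $x\leq z_t\vee m(K_t)$, and so
\begin{equation}\label{Eq:Bad}
y_\Omega\leq z_t\vee m(K_t)\qquad(0\leq t\leq n)\,.
\end{equation}
This remains true when the~$K_t$ shrink. We shrink them in $n+1$ rounds, each of which divides all their sizes by $n+1$. The letter~$K$ always denotes their current union.

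In round~$t$, split each~$K_r$ with $r\neq t$ into parts $K_r^0,\dots,K_r^n$ of equal size. Put $a_i:=\bigvee_{r\neq t}y_{K_r^i}$ and $a:=a_0\vee\dots\vee a_n$, so that $m(K_t)=m(K)\vee a$. Let $\nu\in K_t$. By~\eqref{Eq:Bad}, \M{n}, and the join-irreducibility of~$y_\nu$, there is an index $i(\nu)$ such that
\begin{equation}\label{Eq:enu}
y_\nu\leq z_t\vee m(K)\vee e_\nu\,,\quad\text{where }e_\nu:=a\wedge\bigl(y_\nu\vee z_t\vee m(K)\vee\ha_{i(\nu)}\bigr)\,.
\end{equation}
Furthermore,
\begin{equation}\label{Eq:enusmall}
e_\nu\leq m(K_t)\,,\qquad e_\nu\leq z\vee m\bigl(K_r^{i(\nu)}\bigr)\quad\text{for }r\neq t\,.
\end{equation}
The first inequality holds because $e_\nu\leq a$. For the second, each of the four joinands in the definition of~$e_\nu$ lies below the right side; for~$z_t$, use $K_r\subseteq\Phi\setminus I_t$. By the pigeonhole principle, $i(\nu)$ has a constant value~$i$ on a subset of~$K_t$ with $|K_t|/(n+1)$ elements. Replace~$K_t$ by this subset, and~$K_r$ by~$K_r^i$ for $r\neq t$. This ends round~$t$.

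After the last round, each~$K_r$ has~$s$ elements. Put $e:=m(K)\vee\bigvee_{\nu\in K}e_\nu$. By~\eqref{Eq:enusmall}, $e\leq z\vee m(K_r)$ for all~$r$. By~\eqref{Eq:enu}, $x\leq c\vee y_\Omega\leq e\vee z_0\vee\dots\vee z_n$. As $z_t\leq x$ for all~$t$, the identity~\W{n} gives
\[
x=z_0\vee\dots\vee z_n\vee\bigvee_r\bigl(x\wedge(e\vee\hz_r)\bigr)\,.
\]
Since~$x$ is join-irreducible, $x\leq e\vee\hz_r$ for some~$r$. But $z_t\leq z\vee m(K_r)$ for all $t\neq r$. Hence $x\leq z\vee m(K_r)$, and $(z,\Phi,s)$ is not good, a contradiction.
\end{proof}

Let $k\geq2$. Given elements $x,c,a_0,\dots,a_{k-1}$ with
\begin{equation}\label{Eq:Conf}
c\leq a_i\text{ for all }i\,,\qquad x\vee c=a_0\vee\dots\vee a_{k-1}\,,
\end{equation}
define an increasing sequence below~$x$ by $w_0:=x\wedge c$ and $w_{g+1}:=\bigvee_i(x\wedge(w_g\vee\ha_i))$.

\begin{lemma}\label{L:Ck}
If~\eqref{Eq:Conf} holds in~$L$ and $w_g\neq x$ for all~$g$, then~$C_k$ belongs to the variety generated by~$L$.
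\end{lemma}

\begin{proof}
We work in $\Id L$. Put $a:=x\vee c$ and let~$z$ be the ideal generated by the~$w_g$. Then $z<x$, and $x\wedge(z\vee\ha_i)=z$ for all~$i$. Put $\alpha(0):=\beta(0):=z$, $\alpha(p):=\beta(p):=x$, and
\[
\alpha(I):=z\vee c\vee a_I\,,\qquad\beta(I):=a\wedge\bigwedge_{i\notin I}(z\vee\ha_i)\qquad(I\subseteq k)\,.
\]
Then~$\alpha$ preserves joins, $\beta$ preserves meets, and $\alpha\leq\beta$. The join-irreducible elements of~$C_k$ are $p$, $\es$, and the singletons, and its meet-irreducible elements are the coatoms. So Lemma~\ref{L:Sand} applies once we know that $x\nleq z\vee\ha_i$, $a_i\nleq z\vee\ha_i$, and $c\nleq x$. The first relation follows from $z<x$, and it implies the second. If $c\leq x$, then $x=a$, so $\ha_i\leq z$ for all~$i$, and $z=x$, which is false.
\end{proof}

\begin{theorem}\label{T:Main}
The following are equivalent for any lattice variety~$\cV$:
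\begin{enumerate}
\item $\cV$ is thin.
\item $\J(K)$ is a seed in every dually algebraic $K\in\cV$.
\item Every member of~$\cV$ embeds conservatively into an algebraic and strongly spatial lattice.
\item Every member of~$\cV$ embeds conservatively into an algebraic and spatial lattice.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{L:Seed} gives (1)$\Rightarrow$(2), the proof of Theorem~\ref{T:Emb} gives (2)$\Rightarrow$(3), and (3)$\Rightarrow$(4) is trivial. Assume~(4). By Proposition~\ref{P:WM}, $\cV$ satisfies \W{n} and~\M{n} for some~$n$. Suppose that~$\cV$ is not thin, so that each of the conditions~\R{l} fails in some member of~$\cV$.

Fix $k\geq2$ and $h\geq1$. Put $\ell:=kh$ and $s_j:=(n+1)^{(n+1)j}$. By Lemma~\ref{L:Points}, we can realize~\eqref{Eq:Data} in~$\cV$ with $|\Omega|\geq(n+1)^\ell s_\ell$. The triple $(d_0,\Phi_0,s_0):=(x\wedge c,\Omega,1)$ is good. Applying Lemma~\ref{L:Key} repeatedly, we get good triples $(d_j,\Phi_j,s_j)$, for $j\leq\ell$, such that $\Phi_{j+1}\subseteq\Phi_j$, $|\Phi_j|\geq(n+1)^{\ell-j}s_\ell$, and
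\[
d_{j+1}=x\wedge(d_j\vee m(D_j))\,,\quad\text{where }D_j:=\Phi_j\setminus\Phi_{j+1}\,.
\]
The~$d_j$ increase. As~$\Phi_\ell$ has at least~$s_\ell$ elements, $d_\ell\neq x$.

The sets~$D_j$ are pairwise disjoint. So we can partition~$\Omega$ into $G_0,\dots,G_{k-1}$ in such a way that $D_j\subseteq G_i$ whenever $j\equiv i\pmod k$. The elements $a_i:=c\vee y_{G_i}$ satisfy~\eqref{Eq:Conf}, and $\ha_i=m(G_i)$. For $g<h$ and $i<k$,
\[
x\wedge(d_{gk}\vee\ha_i)\leq x\wedge\bigl(d_{gk+i}\vee m(D_{gk+i})\bigr)=d_{gk+i+1}\leq d_{(g+1)k}\,.
\]
By induction, $w_g\leq d_{gk}$ for all $g\leq h$. In particular, $w_h\neq x$.

Since~$h$ is arbitrary, the Compactness Theorem gives a member of~$\cV$ that satisfies the hypothesis of Lemma~\ref{L:Ck}. Therefore $C_k\in\cV$ for all $k\geq2$, which contradicts~\eqref{Eq:Omit}.
\end{proof}

Recall that a lattice is \emph{join-semidistributive} if $x\vee y=x\vee z$ implies $x\vee y=x\vee(y\wedge z)$, and \emph{semidistributive} if the dual implication holds as well.

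\begin{corollary}\label{C:SD}
A variety of join-semidistributive lattices satisfies the conditions of Theorem~\ref{T:Main} if{f} it is $n$-distributive for some~$n$.
\end{corollary}

\begin{proof}
One direction is Proposition~\ref{P:Ex}. Conversely, let all members satisfy \M{n} and~\R{n}. Suppose that a join-irreducible element~$p$ of a member lies below the join of elements~$a_{t,i}$, where $0\leq t,i\leq n$. We show that one of them can be omitted. As each member embeds into its filter lattice, which is spatial, this will prove that the variety is $(n^2+2n)$-distributive.

Put $a^t:=\bigvee_ia_{t,i}$ and $z_t:=p\wedge a^t$. We modify the cover for $t=0,\dots,n$ in turn. Let~$b$ be the join of the members of the current cover other than $a_{t,0},\dots,a_{t,n}$. By~\M{n}, there is an index $i(t)$ such that $p\leq b\vee q$, where
\[
w:=b\vee\bigvee_{i\neq i(t)}a_{t,i}\,,\qquad q:=a^t\wedge(p\vee w)\,.
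\]
Then $w\vee p=w\vee q$, so $p\leq w\vee(p\wedge q)\leq w\vee z_t$ by join-semidistributivity. Thus we may replace $a_{t,i(t)}$ by~$z_t$.

In the end $p\vee u=\bigvee_t(u\vee z_t)$, where~$u$ is the join of the remaining~$a_{t,i}$. By~\R{n}, $p\leq u\vee\hz_r$ for some~$r$. Hence $a_{r,i(r)}$ can be omitted from the original cover.
\end{proof}

\section{Lattices without long $\boldsymbol{D}$-sequences}\label{S:beta}

In this section and the next, embeddings are not required to be conservative. For points $p,q$, the relation $p\bD q$ means that $p\neq q$ and there is~$v$ such that $p\leq q\vee v$ and $p\nleq q_*\vee v$. We use two results of Nation~\cite{Nation}, recalled in~\cite[Section~11.3]{SW}. A finite lattice satisfies his identity~$\beta'_m$ if{f} it has no $\bD$-sequence of length $m+1$. The variety defined by~$\beta'_m$ is locally finite.

\begin{lemma}\label{L:Diffuse}
Let~$M$ satisfy~$\beta'_m$, let~$B$ be an infinite Boolean algebra, and let $I\mapsto a_I$ be a join-homomorphism from~$B$ to~$M$. Suppose that there are $p,q\in M$ such that
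\begin{equation}\label{Eq:Diffuse}
p\nleq q\,,\qquad p\leq a_1\,,\qquad p\wedge a_I\leq q\quad\text{for all }I\neq1\,.
\end{equation}
Then~$M$ is not strongly spatial.
\end{lemma}

\begin{proof}
Suppose that it is. For $y\leq a_1$, let $\sigma(y)$ be the set of all ultrafilters of~$B$ that contain every~$I$ with $y\leq a_I$. Then $y\leq y_1\vee\dots\vee y_k\leq a_1$ implies $\sigma(y)\subseteq\bigcup_j\sigma(y_j)$. If $r_0\leq p$ is a point with $r_0\nleq q$, then $\sigma(r_0)$ consists of all ultrafilters, so it is infinite.

Let $r\leq a_1$ be any point with $\sigma(r)$ infinite. Choose $I\in B$ that belongs to some but not all members of~$\sigma(r)$. Then~$r$ lies below neither~$a_I$ nor~$a_{\neg I}$. Refine the join-cover $\{a_I,a_{\neg I}\}$ of~$r$ to a minimal one~$Y$ made of points. Some $r'\in Y$ has $\sigma(r')$ infinite. Moreover $r\bD r'$, as witnessed by the join of $Y\setminus\{r'\}$.

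We thus get an infinite sequence $r_0\bD r_1\bD\cdots$. Any finite part of it, together with the lower covers and the witnesses, generates a finite sublattice in which it is still a $\bD$-sequence. This contradicts~$\beta'_m$.
\end{proof}

\begin{theorem}\label{T:beta}
Let~$\cV$ be a variety satisfying some~$\beta'_m$. Then all members of~$\cV$ embed within their variety into algebraic strongly spatial lattices if{f}~$\cV$ is $n$-distributive for some~$n$.
\end{theorem}

\begin{proof}
Sufficiency is~\cite[Theorem~5.3]{SW}. If $x,a_0,\dots,a_n$ witness a failure of $n$-distributivity, then the two sides $p,q$ of that identity satisfy~\eqref{Eq:Diffuse} with $B=\two^{n+1}$ and $a_\es:=\bigwedge_ia_i$. If this happens in~$\cV$ for all~$n$, the Compactness Theorem gives $L\in\cV$ that satisfies~\eqref{Eq:Diffuse} with~$B$ infinite. By Lemma~\ref{L:Diffuse}, no extension of~$L$ in~$\cV$ is strongly spatial.
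\end{proof}

In~$N_k$, every join-irreducible element other than~$p$ is join-prime, so $\bD$-sequences have at most two terms. Each $\N(B)$ is a directed union of copies of lattices~$N_k$. Hence there is~$m$ such that all $\N(B)$ satisfy~$\beta'_m$.

\begin{theorem}\label{T:Pb12}
There is an algebraic and spatial lattice, satisfying some~$\beta'_m$, that does not embed within its variety into any strongly spatial lattice.
\end{theorem}

\begin{proof}
Let~$B$ be the algebra of finite and cofinite subsets of~$\omega$. Let~$S$ be the set of all pairs $(I,F)$, with $I\in B$ and $F\subseteq\omega$, such that
\[
[k,\infty)\subseteq I\ \Longrightarrow\ k\in F\ \Longrightarrow\ (k,\infty)\subseteq I\qquad\text{for all }k<\omega\,.
\]
Put $F_I:=\{k\mid[k,\infty)\subseteq I\}$. Under the componentwise order, $S$ is a lattice with zero. Meets are componentwise, and $(I,F)\vee(I',F')=(I\cup I',F\cup F'\cup F_{I\cup I'})$. For each~$k$, the map
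\[
(I,F)\mapsto(I\cap[k,\infty),F\cap\{k\})
\]
is a homomorphism onto a copy of $\N(B)$. These maps separate the elements of~$S$. So~$S$ and $\Id S$ lie in the variety generated by $\N(B)$, and they satisfy some~$\beta'_m$.

The elements $x_k:=(\{k\},\es)$ are atoms. The element $y_k:=((k,\infty),[k,\infty))$ is a point, with lower cover $((k,\infty),(k,\infty))$. Let $(I,F)\in S$. If~$I$ is finite, then $F=\es$ and $(I,F)$ is a finite join of atoms. Otherwise $F=[\ell,\infty)$ for some~$\ell$, and $(I,F)$ is the join of~$y_\ell$ and of the~$x_k$ with $k\in I$ and $k\leq\ell$. So every element of~$S$ is a finite join of elements of $\J(S)$, and $\J(S)$ is a quasi-seed. By Lemma~\ref{L:SW}, $\Id S$ is algebraic and spatial.

Finally, the elements $a_I:=(I,F_I)$, $p:=y_0$, and $q:=(y_0)_*$ satisfy~\eqref{Eq:Diffuse}. By Lemma~\ref{L:Diffuse}, no extension of $\Id S$ within its variety is strongly spatial.
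\end{proof}

\begin{corollary}\label{C:W}
If all members of a variety~$\cV$ embed within their variety into strongly spatial lattices, then~$\cV$ satisfies~\W{n} for some~$n$.
\end{corollary}

\begin{proof}
Otherwise~$\cV$ contains all the~$N_k$ by Lemma~\ref{L:Nk}, hence $\N(B)$ with~$B$ infinite. The inclusion $B\times\two\hookrightarrow\N(B)$ satisfies~\eqref{Eq:Diffuse} with $q:=(1,0)$. Now apply Lemma~\ref{L:Diffuse}.
\end{proof}

\section{A semidistributive lattice without geometric description}\label{S:SD}

We now build a lattice in which~(O3) is enforced by an ordinary identity. The lattice~$F$ below is similar to the semidirect products used in the study of relational lattices~\cite{San}.

Fix an infinite Boolean algebra~$B$, and let~$A$ be~$B$ with a new least element~$\bot$. For a lower subset~$S$ of~$B$, possibly empty, put $S^\bot:=S$ and
\[
S^J:=\{K\in B\mid K\wedge\neg J\in S\}\qquad(J\in B)\,.
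\]
Each $S\mapsto S^J$ is a closure operator on lower subsets that preserves unions and intersections, and $(S^J)^{J'}=S^{J\vee J'}$. So the pairs $(J,S)$ with $J\in A$ and $S^J=S$ form a lattice~$F$. Its meets are componentwise, and
\[
(J,S)\vee(J',S')=\bigl(J\vee J',(S\cup S')^{J\vee J'}\bigr)\,.
\]
For $x\in F$ we write $x=(J_x,S_x)$.

Let $L:=F\cup\{f,\top\}$, where~$\top$ is a new top and~$f$ lies above exactly those elements of~$F$ that have the form $(\bot,S)$. Put $e:=(0,\es)$. Then~$L$ is a bounded lattice, $F$ is an ideal of~$L$, and $f\wedge(J,S)=(\bot,S)$. Every element is either above~$e$ or below~$f$, and not both. The elements~$e$ and~$f$ are join-prime, and $e\vee f=\top$.

\begin{lemma}\label{L:SDL}
The lattice~$L$ generates a locally finite variety of semidistributive lattices.
\end{lemma}

\begin{proof}
We first show that~$F$ is semidistributive. The first coordinate causes no difficulty, because~$A$ is distributive. If $x\vee y=x\vee z=(J,S)$, then $S=S_x^J\cup S_y^J=S_x^J\cup S_z^J$. Thus $S=(S_x\cup(S_y\cap S_z))^J$, as required.

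Now let $x\wedge y=x\wedge z$, so that $S_x\cap S_y=S_x\cap S_z$. Let $K\in S_x\cap S_{y\vee z}$; we need $K\in S_y$. Read~$\bot$ as~$0$. The element $K\wedge\neg J_y\wedge\neg J_z$ lies in $S_x\cap(S_y\cup S_z)$, hence in~$S_z$. Therefore $K\wedge\neg J_y$ lies in $S_x\cap S_z$, hence in~$S_y$. So $K\in S_y$.

Next consider~$L$. For join-semidistributivity, the new values of $x\vee y=x\vee z$ are~$f$, which is join-irreducible, and~$\top$, which is a join of two join-prime elements. The implication holds in both cases. For the dual law, let $x\wedge y=x\wedge z$ with $y,z$ incomparable. If $y,z\in F$, replace~$x$ by its meet with the top of~$F$. Otherwise, say $y=f$ and $z\geq e$. Then $x\ngeq e$, so $x\leq f$, and $x\wedge(y\vee z)=x=x\wedge y$.

Take elements $(J_i,S_i)$ of~$F$, for $i<k$. Let~$B_0$ be the subalgebra of~$B$ generated by the $J_i\neq\bot$. Let~$D$ be the lattice of sets generated by $\es$, $B$, and the~$S_i^J$ for $J\in B_0$. It is closed under $S\mapsto S^J$ for $J\in B_0$. So $f$, $\top$, and the pairs $(J,S)\in F$ with $J\in B_0\cup\{\bot\}$ and $S\in D$ form a sublattice, whose size is bounded in terms of~$k$. It follows that the finitely generated free lattices of the variety are finite. They are semidistributive, since they embed into powers of~$L$. Their homomorphic images are semidistributive too, as one sees by lifting elements to their least, or largest, preimages. This covers all finitely generated members of the variety, and hence all members.
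\end{proof}

\begin{lemma}\label{L:Impl}
Every lattice in the variety generated by~$L$ satisfies the following implication. If
\begin{equation}\label{Eq:Prem}
s\leq u\wedge v\,,\qquad u\vee v\leq s\vee t\,,\qquad(u\vee v)\wedge t\leq s\,,
\end{equation}
then $y\wedge(u\vee v)=(y\wedge u)\vee(y\wedge v)$ for all~$y$.
\end{lemma}

\begin{proof}
For arbitrary $s,t,u,v$, put
\begin{align*}
w&:=(s\vee u\vee v)\wedge(s\vee t)\,,&s'&:=s\vee(w\wedge t)\,,\\
u'&:=(u\vee s')\wedge w\,,&v'&:=(v\vee s')\wedge w\,.
\end{align*}
Then $s',t,u',v'$ satisfy~\eqref{Eq:Prem}, and they equal $s,t,u,v$ if those already do. So the implication is equivalent to an identity, and it suffices to check it in~$L$.

Assume~\eqref{Eq:Prem}, with $u,v$ incomparable, and put $w:=u\vee v$. If $f\leq w$, then $f\leq s$ because~$f$ is join-prime, and so $u,v\in\{f,\top\}$ are comparable. Hence $w\in F$.

If $t\in F$, then the distributivity of~$A$ gives $J_w\leq J_s$, so $J_u=J_v=J_w$. If $t\geq f$, then $(\bot,S_w)\leq w\wedge t\leq s$, so $S_u=S_v=S_w$. In both cases, $w$ is the componentwise join of~$u$ and~$v$. By componentwise distributivity, $y\wedge w$ is the componentwise join of $y\wedge u$ and $y\wedge v$. It is therefore their join in~$L$.
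\end{proof}

\begin{theorem}\label{T:Pb3}
The lattice~$L$ has a least and a largest element, it generates a locally finite variety of semidistributive lattices, and it embeds into no algebraic spatial member of that variety.
\end{theorem}

\begin{proof}
Put $c_I:=(I,\es)$ for $I\in B$, and
\[
b:=(\bot,\{0\})\,,\qquad p:=(\bot,B)\,,\qquad q:=(\bot,B\setminus\{1\})\,.
\]
Then $c_I\vee b=(I,\{K\mid K\leq I\})$, which gives (O1) and~(O2). Let~$M$ be any extension of~$L$ within its variety. For all $I,J\in B$, the elements $s:=e$, $t:=f$, $u:=c_I$, $v:=c_J$ satisfy~\eqref{Eq:Prem}, and $c_I\vee c_J=c_{I\vee J}$. By Lemma~\ref{L:Impl} and induction on the size of the partition, (O3) holds with $n=1$ for all $y\in M$. By Lemma~\ref{L:Obs}, $M$ is not both algebraic and spatial. The other statements follow from the construction and Lemma~\ref{L:SDL}.
\end{proof}

\section{Discussion}\label{S:Disc}

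\subsection{The role of the constants}
For a single lattice, the constants do matter. In the proof of Theorem~\ref{T:Pb12}, the elements~$a_I$ and~$p$ form a copy of $\N(B)$. So this lattice embeds within its variety into the algebraic spatial lattice $\Id S$. By Lemma~\ref{L:Obs}, it has no conservative embedding into any algebraic spatial lattice. We know no similar discrepancy for strongly spatial extensions of all members of a variety.

\subsection{Open problems}

\begin{problem}
Suppose that every member of~$\cV$ embeds within its variety into an algebraic strongly spatial lattice. Must~$\cV$ be thin?
\end{problem}

Theorem~\ref{T:beta} and Corollary~\ref{C:W} are partial answers.

\begin{problem}
Suppose that~$\cV$ satisfies~\M{n} and contains neither~$N_n$ nor~$C_n$, for some $n\geq2$. Must~$\cV$ be thin?
\end{problem}

These conditions are necessary, by Theorem~\ref{T:Main} and~\eqref{Eq:Omit}. The only further use of describability in the proof of (4)$\Rightarrow$(1) is Lemma~\ref{L:Points}.

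\end{document}
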